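\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\umZ}{\underline{\mZ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tmf}{\mathrm{tmf}}

\title{Brown--Gitler Spectra for $\tmf$, $BP$ and $MU_\mR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
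Brown--Gitler spectra for connective topological modular forms are shown to exist in every weight. They form a filtration of $\tmf$ whose quotients are suspensions of $bo$-Brown--Gitler spectra. Brown--Gitler spectra with pairings are also constructed for $BP$ at every prime and for the Real bordism spectrum $MU_\mR$. The latter are Thom spectra over the Hilbert schemes of points in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dual Steenrod algebra has a weight filtration by finite sub-comodules. In 1973, Brown and Gitler proved that at the prime $2$ each stage is the homology of a finite spectrum \cite{BG}. Mahowald proposed a second description of these spectra, as Thom spectra over the configuration space filtration of $\Omega^2S^3$ \cite{Mah77}, and Brown--Peterson confirmed it \cite{BP}.

Whenever $H_*E$ is a subalgebra of the dual Steenrod algebra, it inherits a weight filtration. Finite spectra over $E$ realizing its stages are called \emph{$E$-Brown--Gitler spectra}. They were constructed for $H\mZ$ by Shimamoto \cite{Shi} and Cohen--Davis--Goerss--Mahowald \cite{CDGM}, for $bo$ and $BP\langle1\rangle$ by Goerss--Jones--Mahowald \cite{GJM}, and for $BP\langle2\rangle$ by Klippenstein \cite{Kli}. Such spectra are the building blocks in the splittings of $bo\wedge bo$ \cite{Mah81} and $BP\langle2\rangle\wedge BP\langle2\rangle$ \cite{Tat}. Li--Petersen--Tatum carried the Thom spectrum model for $H\mZ$, with its pairings, into $C_2$-equivariant homotopy theory \cite{LPT}, and used it to split the cooperations of $ku_\mR$ \cite{LPT2}.

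Two cases are missing from this list. The first is $\tmf$. Its Brown--Gitler comodules appear in computations with the $\tmf$-resolution, but Behrens--Ormsby--Stapleton--Stojanoska record the existence of the spectra as unknown \cite{BOSS}. The second is that of heights greater than two, which is recorded as unknown in \cite{Tat}.

This paper settles the first case: $\tmf$-Brown--Gitler spectra exist in all weights (Theorem \ref{thm:tmf}). They filter $\tmf$ with $bo$-Brown--Gitler spectra as quotients. Smashing with $\tmf$ therefore realizes the algebraic decomposition of $\tmf$-cooperations as a filtration by finite $\tmf$-modules. Davis--Mahowald showed that this decomposition is not realized by a splitting \cite{DM}.

In the second case we treat infinite height. We construct $BP$-Brown--Gitler spectra at every prime (Theorem \ref{thm:BP}). For Real bordism we give a $C_2$-equivariant Thom spectrum model in the spirit of \cite{LPT}, in which Hilbert schemes take the place of configuration spaces and no completion is needed (Theorem \ref{thm:MU}). The problem for $BP\langle n\rangle$ with $3\le n<\infty$ is solved here only in a range of weights; see Remark \ref{rmk:open}.

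\section{Statement of Theorems}

Write $\cA_*=\mF_2[\zeta_1,\zeta_2,\dots]$ for the mod $2$ dual Steenrod algebra, with its conjugate generators. Recall that
\[
H_*bo=\mF_2[\zeta_1^4,\zeta_2^2,\zeta_3,\dots],\qquad
H_*\tmf=\mF_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots];
\]
see \cite{Mat} for the second. Set $\wt(\zeta_i)=2^i$ and $\wt(xy)=\wt(x)+\wt(y)$. Our main result is the following.

\begin{theorem}\label{thm:tmf}
There are finite $2$-complete spectra and maps
\[
\tmf_0\to\tmf_1\to\tmf_2\to\cdots\to\tmf^\wedge_2
\]
such that
\begin{itemize}
\item[(i)] $H_*\tmf_j$ maps isomorphically onto the span of the monomials of weight $\le16j$ in $H_*\tmf$;
\item[(ii)] for $j>0$ there is a map $\tmf_j/\tmf_{j-1}\to\Sigma^{8j}bo^\wedge_2$ which in homology is an isomorphism onto the span of the monomials of weight $\le8j$;
\item[(iii)] if $X$ is a finite pointed CW complex whose reduced cohomology is free over $\cA(1)$, then $\pi_n(\tmf_j\wedge X)\to\pi_n(\tmf^\wedge_2\wedge X)$ is surjective for $n\le16j+15$.
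\end{itemize}
\end{theorem}

At any prime $p$, write $H_*(BP;\mF_p)=\mF_p[t_1,t_2,\dots]$, where $t_i=\bar\xi_i$ for $p$ odd and $t_i=\zeta_i^2$ for $p=2$. Here we normalize the weight by $\wt(t_i)=p^i$.

\begin{theorem}\label{thm:BP}
For $k\ge0$ there are finite $p$-complete spectra $B_\infty(k)$ and maps $B_\infty(k)\to BP^\wedge_p$ such that
\begin{itemize}
\item[(i)] $H_*(B_\infty(k);\mF_p)$ maps isomorphically onto the span of the monomials of weight $\le k$;
\item[(ii)] there are pairings $B_\infty(k)\wedge B_\infty(l)\to B_\infty(k+l)$ which induce the multiplication of $H_*(BP;\mF_p)$.
\end{itemize}
\end{theorem}

At $p=2$ this says that the double of every Brown--Gitler module is the cohomology of a spectrum.

Finally, let $\cH_n$ be the Hilbert scheme of $n$ points in $\mC^2$, with $C_2$ acting by complex conjugation. Let $\cV_n$ be the tautological Real vector bundle, whose fiber at a subscheme $Z$ is the ring of functions on $Z$. Writing $\rho$ for the regular representation of $C_2$, we form the Thom spectrum
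\[
B_\mR(n)=(\cH_n)^{n\rho-\cV_n},
\]
which comes with a map to $MU_\mR$. We have $H\umZ_\star MU_\mR=H\umZ_\star[\bar m_1,\bar m_2,\dots]$, where $\bar m_i$, of degree $i\rho$, is the coefficient of $x^{i+1}$ in the logarithm \cite{HK}. Set $\wt(\bar m_i)=i+1$.

\begin{theorem}\label{thm:MU}
The $C_2$-spectra $B_\mR(n)$ are finite, and
\begin{itemize}
\item[(i)] $H\umZ_\star B_\mR(n)$ maps isomorphically onto the $H\umZ_\star$-span of the monomials of weight $\le n$;
\item[(ii)] there are pairings $B_\mR(m)\wedge B_\mR(n)\to B_\mR(m+n)$ compatible with the multiplication of $MU_\mR$.
\end{itemize}
\end{theorem}

\subsection{Structure of Argument}

Our proof of Theorem \ref{thm:tmf} follows the strategy of Brown--Gitler and Goerss--Jones--Mahowald. One resolves the comodule and builds a tower realizing the resolution. The obstructions are controlled by an \emph{adapted complex}, a spectrum which lifts up the tower and whose homology surjects onto the comodule.

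We use the Cousin complex of a polynomial ring as the resolution. Its terms are realized by $\tmf$, then by wedges of copies of $bo$, then of $H\mZ$, and from there on of $H\mF_2$. We use a desuspension of a \emph{classical} Brown--Gitler spectrum as the adapted complex. It maps to $\tmf$ by a trace map $\Sigma^{-23}H\mF_2\to\tmf$. The first $k$-invariant comes from Bailey's splitting of $bo\wedge\tmf$. The second exists for degree reasons. All later ones are pulled back from a classical Brown--Gitler tower.

Section \ref{sec:prelim} collects the results we quote and constructs the first $k$-invariant. Section \ref{sec:res} contains the algebra, and Section \ref{sec:main} builds the tower. Theorems \ref{thm:BP} and \ref{thm:MU} are proved in Sections \ref{sec:BP} and \ref{sec:MU}, which can be read independently of the rest.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

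In Sections \ref{sec:prelim}--\ref{sec:main}, spectra are $2$-complete and $H=H\mF_2$. All the spectra we construct are bounded below and of finite type. We write $D$ for Spanier--Whitehead duality, and $\cA(n)$ for the subalgebra of the Steenrod algebra $\cA$ generated by $Sq^1,Sq^2,\dots,Sq^{2^n}$.

Let $X$ be bounded below of finite type, and let $K$ be a bounded below, finite type wedge of suspensions of $H$. Homotopy classes of maps $X\to K$ correspond bijectively to comodule maps in homology. By a theorem of Margolis \cite{Mar}, so do homotopy classes of maps $K\to X$.

We also use the following consequence of the Bockstein spectral sequence. Recall that $Q_0=Sq^1$.

\begin{lemma}\label{lem:bock}
Suppose the $Q_0$-homology of $H_*X$ vanishes in degree $d$. Then reduction $H^d(X;\mZ_2)\to H^d(X)$ is injective, and every class in $H^{d-1}(X)$ killed by $Sq^1$ lifts to $H^{d-1}(X;\mZ_2)$.
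\end{lemma}

\begin{proof}
A summand $\mZ_2$ or $\mZ/2^r$ of $H^d(X;\mZ_2)$ with $r\ge2$ would give $Q_0$-homology in degree $d$. So this group is killed by $2$, which proves the first claim. For the second, apply the first to the integral Bockstein of the class.
\end{proof}

\subsection{The weight filtration}

Following Miller \cite{Mil}, we make the weight filtration homogeneous by adding a variable. Let $P=\mF_2[x_0,x_1,\dots]$ be the comodule algebra with
\[
|x_n|=2^n-1,\qquad \wt(x_n)=2^n,\qquad \psi(x_n)=\sum_{i=0}^n\zeta_i\otimes x_{n-i}^{2^i},
\]
where $\zeta_0=1$. The coaction preserves weight, and a subscript will denote the part of a given weight. Put
\[
(e_0,e_1,e_2,\dots)=(16,8,4,2,1,1,\dots),\qquad y_n=x_n^{e_n},\qquad M=\mF_2[y_0,y_1,\dots].
\]
Since $e_{n-i}$ divides $2^ie_n$, the subring $M$ is a sub-comodule of $P$. The substitution $x_n\mapsto\zeta_n$ identifies $P_l$ with the span of the monomials of weight $\le l$ in $\cA_*$. It identifies $M_{16j}$ with the span of the monomials of weight $\le16j$ in $H_*\tmf$.

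\subsection{The Brown--Gitler tower}

Let $B(m)$ be the classical Brown--Gitler spectrum, with homology $P_{2m}$. It is the limit of the following tower.

\begin{theorem}[Brown--Gitler {\cite[\S5]{BG}}; see also \cite{BP}]\label{thm:BG}
For each $m$ there are fiber sequences
\[
\Sigma^{-s-1}K^{s+1}\to E_{s+1}\to E_s\xrightarrow{\kappa_s}\Sigma^{-s}K^{s+1}\qquad(s\ge0),
\]
with $E_0=K^0=H$, such that
\begin{itemize}
\item[(a)] $K^s$ is a wedge of suspensions of $H$, with one in degree $b_1+\dots+b_s$ for each sequence of integers satisfying $b_1>m$ and $2b_{i+1}>b_i$;
\item[(b)] the composites $K^s\to\Sigma^sE_s\to K^{s+1}$ make $H_*K^\bullet$ a resolution of $P_{2m}$;
\item[(c)] for every CW complex $X$, the map $\kappa_s$ induces zero on $(E_s)_n(X)$ for $n\le2m+1$.
\end{itemize}
\end{theorem}

The sequences in (a) index the admissible monomials $\lambda_{b_s-1}\cdots\lambda_{b_1-1}$ of the lambda algebra whose last index is at least $m$.

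Call a finite spectrum $F$ \emph{$n$-admissible} if $\Sigma^nDF$ is a retract of a suspension spectrum. Such an $F$ is also $(n+1)$-admissible. A map $F\to E_s$ is an element of $(E_s)_n(\Sigma^nDF)$, so (c) gives
\begin{equation}\label{eq:vanish}
\kappa_s\circ f=0\quad\text{for every }f\colon F\to E_s\text{ with $F$ being $(2m+1)$-admissible.}
\end{equation}

\begin{theorem}[Goerss \cite{Goe}, Lannes \cite{Lan}]\label{thm:GL}
The spectrum $B(m)$ is $2m$-admissible.
\end{theorem}

\subsection{Operations from $\tmf$ to $bo$}

Let $H\mZ_j$ be the integral Brown--Gitler spectrum whose homology is $\mF_2[x_0^4,x_1^2,x_2,\dots]_{4j}$. Thus $H\mZ_0$ is the sphere.

\begin{theorem}[Bailey \cite{Bai}]\label{thm:Bailey}
There is an equivalence of $bo$-modules $bo\wedge\tmf\simeq bo\wedge G$, where $G=\bigvee_{0\le j\le i}\Sigma^{8i+4j}H\mZ_j$.
\end{theorem}

\begin{proposition}\label{prop:ops}
Every comodule map $H_*\tmf\to\Sigma^{4n}H_*bo$ is induced by a map $\tmf\to\Sigma^{4n}bo$.
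\end{proposition}

\begin{proof}
We must lift to $bo^{4n}(\tmf)$ each class in $H^{4n}(\tmf)$ killed by $Sq^1$ and $Sq^2$. The algebra of $bo$-linear self-maps of $H$ is $\cA(1)$. So Theorem \ref{thm:Bailey} gives an $\cA(1)$-linear isomorphism $H^*\tmf\cong H^*G$, compatible with an isomorphism $bo^*\tmf\cong bo^*G$. We may therefore replace $\tmf$ by $G$.

The Milnor primitives act on $P$ as derivations, with $Q_0x_n=x_{n-1}^2$ and $Q_1x_n=x_{n-2}^4$. Hence the $Q_0$-homology of $\mF_2[x_0^4,x_1^2,x_2,\dots]$ is $\mF_2[x_0^4]$, and its $Q_1$-homology is exterior on $x_1^2,x_2^2,\dots$. In weight $4j>0$ both are one-dimensional, in degrees $0$ and $2a$ for some $a>0$. The Adams--Priddy classification of invertible $\cA(1)$-modules \cite{AP} then gives
\[
H^*H\mZ_j\cong\Sigma^{-a}\Omega^aN\oplus(\text{free}),
\]
where $N$ is $\mF_2$ or the joker $\Sigma^{-2}\cA(1)/\cA(1)Sq^3$. Here $\Omega^aN$ is the $a$th syzygy in a minimal resolution.

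For both choices of $N$, the group $\Ext^{s,t}_{\cA(1)}(N,\mF_2)$ vanishes when $t-s\equiv3\pmod4$. A nonzero element of $\Omega^aN$ killed by $Sq^1$ and $Sq^2$ lies in the socle of the $(a-1)$st term of the resolution. Its degree is therefore $t+6$, for some $t$ with $\Ext^{a-1,t}_{\cA(1)}(N,\mF_2)\ne0$. In $\Sigma^{-a}\Omega^aN$ its degree is $t-(a-1)+5$, which is not divisible by $4$.

It follows that our class in $H^{4n}G$ is a sum of a class pulled back from the sphere summands of $G$ and a class $Sq^2Sq^2Sq^2z$ in the socle of a free summand. The first lifts along the unit of $bo$. The second lifts because, by Margolis's theorem, $Sq^2Sq^2Sq^2$ lifts to a map $H\to\Sigma^6bo$.
\end{proof}

\section{A resolution and a trace map}\label{sec:res}

\subsection{The Cousin complex}

Define $P$-modules inductively by
\[
Z^0P=P,\qquad C^sP=(Z^sP)[x_s^{-1}],\qquad Z^{s+1}P=C^sP/Z^sP.
\]
A basis of $C^sP$ consists of the monomials $x_0^{a_0}x_1^{a_1}\cdots$ with $a_i<0$ for $i<s$, with $a_s\in\mZ$, and with $a_i\ge0$ for $i>s$. Those with $a_s\ge0$ span $Z^sP$.

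These modules are comodules, compatibly with the action of $P$. Indeed, $\psi(x_s)-1\otimes x_s$ lies in $\cA_*\otimes(x_0,\dots,x_{s-1})$ and so acts locally nilpotently on $\cA_*\otimes C^sP$. Hence $\psi(x_s)$ acts invertibly, and the coaction extends uniquely from $Z^sP$ to $C^sP$.

The composites $d\colon C^sP\to Z^{s+1}P\subset C^{s+1}P$ form a resolution of $P$ which preserves weight. The same construction, with $y_s$ in place of $x_s$, gives a resolution $C^\bullet M$ of $M$. The ring $P$ is free over $M$ on the monomials with $0\le a_i<e_i$. Therefore $C^sP=P\otimes_MC^sM$, and $C^sM\subset C^sP$ is the span of the basis monomials with $e_i\mid a_i$ for all $i$.

Let $V^sP$ be the span of the basis monomials of $C^sP$ involving only $x_0,\dots,x_s$, and let $V^sM=V^sP\cap C^sM$.

\begin{lemma}\label{lem:cofree}
There are weight-preserving isomorphisms of comodules
\[
C^sP\cong\cA_*\otimes V^sP,\qquad
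C^sM\cong\mF_2[\zeta_1^{e_{s+1}},\zeta_2^{e_{s+2}},\dots]\otimes V^sM,
\]
where the coaction is on the first factor and the weight is on the second.
\end{lemma}

\begin{proof}
Let $\epsilon\colon C^sP\to V^sP$ set $x_i=0$ for $i>s$, and consider the comodule map $\Phi=(1\otimes\epsilon)\psi$. Filter its source and target by the pole order $-(a_0+\dots+a_{s-1})$. Modulo $(x_0,\dots,x_{s-1})$ we have $(1\otimes\epsilon)\psi(x_{s+n})=\zeta_n\otimes x_s^{2^n}$. So on associated graded objects $\Phi$ is
\[
x_0^{a_0}x_1^{a_1}\cdots\longmapsto\zeta_1^{a_{s+1}}\zeta_2^{a_{s+2}}\cdots\otimes x_0^{a_0}\cdots x_{s-1}^{a_{s-1}}x_s^{b},\qquad b=\sum_{n\ge0}2^na_{s+n}.
\]
This is a bijection on bases, which proves the first claim.

For the second, note that
\[
(1\otimes\epsilon)\psi(y_n)=\sum_{i\ge n-s}\zeta_i^{e_n}\otimes x_{n-i}^{2^ie_n},
\]
and that $e_{s+i}$ divides $e_n$ in each term. Hence $\Phi$ carries $C^sM$ into the stated sub-comodule. It is again a bijection on the bases of the associated graded objects.
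\end{proof}

\begin{lemma}\label{lem:compare}
The resolution $C^\bullet P_{2m}$ is isomorphic to the resolution $H_*K^\bullet$ of Theorem \ref{thm:BG}.
\end{lemma}

\begin{proof}
Let $x_0^{-n_0}\cdots x_{s-1}^{-n_{s-1}}x_s^{b}$ be a monomial in $V^sP_{2m}$, and put
\[
b_i=2^{-i}\Big(2m+\sum_{h<i}2^hn_h\Big)\qquad(0\le i\le s).
\]
The weight condition says that $b_s=b$, and this forces every $b_i$ to be an integer. We have $b_0=2m$ and $n_i=2b_{i+1}-b_i$. So these monomials correspond bijectively to the sequences in Theorem \ref{thm:BG}(a). The degree of a monomial is its weight minus the sum of its exponents, which here is
\[
b_0-b_s+\sum_{i<s}(2b_{i+1}-b_i)=b_1+\dots+b_s.
\]
By Lemma \ref{lem:cofree}, the duals of the two resolutions are free resolutions of finite type, with the same number of generators in each bidegree. Any such resolution is the sum of the minimal resolution and of contractible complexes $\Sigma^t\cA\xrightarrow{=}\Sigma^t\cA$. The multiplicities of the latter are determined by the numbers of generators, by induction on $s$.
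\end{proof}

\subsection{Comparison maps}

From now on fix $j\ge0$ and put $k=16j$.

\begin{lemma}\label{lem:maps}
There are maps of complexes of comodules
\[
\Sigma^{-23}C^\bullet P_{k+34}\xrightarrow{\ \tau\ }C^\bullet M_k\xrightarrow{\ \iota\ }C^\bullet P_{k+14}
\]
such that $\tau(P_{k+34})=M_k$ and $\iota$ is injective on every term.
\end{lemma}

\begin{proof}
Let $\iota$ be multiplication by the primitive element $x_0^{14}$. It is injective on $C^0$, where $x_0$ is invertible. For $s>0$, the exponent of $x_0$ in a basis monomial of $C^sM$ is at most $-16$. It is still negative after multiplication by $x_0^{14}$, so $\iota$ is injective on $C^s$.

In the monomial basis of $P$ over $M$, the element $x_0^{15}x_1^7x_2^3x_3$ has weight $49$ and degree $23$. All the other basis elements have smaller weight. Let $\tr\colon P\to M$ take the coefficient of this element. Then $\tr$ spans the space of $M$-linear maps $P\to M$ which lower weight by $49$. The conjugation action of $\cA$ on $\Hom_M(P,M)$ preserves this one-dimensional space, so $\tr$ is a comodule map.

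Set $\tau(f)=\tr(x_0^{15}f)$. This is an $M$-linear comodule map which lowers weight by $34$ and degree by $23$. It extends to $C^\bullet P=P\otimes_MC^\bullet M$ by $M$-linearity. Finally, $\tau(x_1^7x_2^3x_3f)=f$ for $f\in M$.
\end{proof}

The next lemma is the place where we use that $\tmf$ has height two.

\begin{lemma}\label{lem:Q0}
Let $w$ be a monomial in $V^2M_k$. Then the $Q_0$-homology of $M_k\oplus\Sigma^{-1}Z^2M_k$ vanishes in degree $|w|$.
\end{lemma}

\begin{proof}
The derivation $Q_0$ kills $y_0,\dots,y_3$. It satisfies $Q_0y_4=y_3$, and $Q_0y_n=y_{n-1}^2$ for $n\ge5$. So $\mF_2[y_3,y_4,\dots]$ is a tensor product of Koszul complexes, with homology $\mF_2$. Consequently the $Q_0$-homology of $M_k$, and that of $Z^2M_k$, is spanned by monomials $y_0^ay_1^by_2^c$ with $a+b+c=j$. Such a monomial has the even degree
\[
8b+12c=12j-12a-4b.
\]
Thus the $Q_0$-homology of $\Sigma^{-1}Z^2M_k$ lies in odd degrees. That of $M_k$ lies in degrees $\le12j$, since there $a,b\ge0$. On the other hand, $w$ is such a monomial with $a,b<0$. So $|w|$ is even and at least $12j+16$.
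\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

By Lemma \ref{lem:cofree}, there are spectra $L^s$ with $H_*L^s=C^sM_k$. Explicitly,
\[
L^0=\tmf,\qquad L^1=\bigvee_{b>j}\Sigma^{8b}bo,\qquad L^2=\bigvee_{w}\Sigma^{|w|}H\mZ,
\]
where $w$ runs over the monomials of $V^2M_k$. For $s\ge3$, the spectrum $L^s$ is a wedge of suspensions of $H$. These wedges have finite type, so they are also products.

The $b$th component of $d\colon C^0M_k\to C^1M_k$ is the comodule map $H_*\tmf\to\Sigma^{8b}H_*bo$ determined by the functional ``coefficient of $\zeta_1^{8b}$.'' It does not depend on $j$. Using Proposition \ref{prop:ops}, we choose once and for all maps
\[
\theta_b\colon\tmf\to\Sigma^{8b}bo\qquad(b>0)
\]
realizing these components.

Let $E_s$, $K^s$ and $\kappa_s$ be as in Theorem \ref{thm:BG}, with $m=8j+7$. Identify $H_*K^\bullet$ with $C^\bullet P_{k+14}$ by Lemma \ref{lem:compare}. Then $\iota$ is realized by maps $\iota\colon L^s\to K^s$. Our adapted complex is
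\[
U=\Sigma^{-23}B(8j+17).
\]
By Theorem \ref{thm:GL}, it is $(k+11)$-admissible. Since $2m+1=k+15$, statement \eqref{eq:vanish} applies to it.

\begin{theorem}\label{thm:tower}
There is a tower $\cdots\to Y_1\to Y_0=\tmf$ in which $Y_{s+1}$ is the fiber of a map $c_s\colon Y_s\to\Sigma^{-s}L^{s+1}$, and $c_0=(\theta_b)_{b>j}$. There are maps $u_s\colon U\to Y_s$, compatible with the tower, and maps $v_s\colon Y_s\to E_s$, such that
\begin{itemize}
\item[(a)] $c_su_s=0$ and $\iota c_s=\kappa_sv_s$;
\item[(b)] in homology, $c_s$ has image $\Sigma^{-s}Z^{s+1}M_k$, and its kernel maps isomorphically onto $M_k\subset H_*\tmf$;
\item[(c)] in homology, $u_0$ has image $M_k$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with $s=0$. The map $c_0$ induces $d$, so (b) holds. Let $v_0=\iota\colon\tmf\to H$. The maps $\iota c_0$ and $\kappa_0v_0$ agree in homology and have target $K^1$, so they are equal.

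Let $\kappa'\colon H\to K'$ realize $d\colon C^0P_{k+34}\to C^1P_{k+34}$, where $K'$ is a wedge of suspensions of $H$. By Margolis's theorem, $\tau$ is realized by maps
\[
\tau_0\colon\Sigma^{-23}H\to\tmf,\qquad\tau_1\colon\Sigma^{-23}K'\to L^1,
\]
and $c_0\tau_0=\tau_1\kappa'$. Let $u_0$ be the composite $U\to\Sigma^{-23}H\xrightarrow{\tau_0}\tmf$, where the first map is the bottom cohomology class. Then (c) holds by Lemma \ref{lem:maps}. The composite $B(8j+17)\to H\to K'$ is zero in homology and hence null. Therefore $c_0u_0=0$.

Now let $s>0$, and assume the construction has been made for $s-1$. Let $Y_s$ be the fiber of $c_{s-1}$. By (a), we can choose a lift $u_s$ of $u_{s-1}$, and a map of fibers $v_s\colon Y_s\to E_s$ which restricts to $\iota$ on $\Sigma^{-s}L^s$. By (b), there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\Sigma^{-s}Z^{s+1}M_k\to H_*Y_s\to M_k\to0,
\end{equation}
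whose first term is the image of $H_*\Sigma^{-s}L^s$. By (c), the image $I$ of $(u_s)_*$ surjects onto $M_k$.

Consider the map
\[
g=\kappa_sv_s\colon Y_s\to\Sigma^{-s}K^{s+1}.
\]
Its restriction to $\Sigma^{-s}L^s$ induces $d\iota=\iota d$. So on the first term of \eqref{eq:ses}, the map $g_*$ is the injection $\iota$. On the other hand, $gu_s=0$ by \eqref{eq:vanish}, so $g_*$ vanishes on $I$. Hence $I$ meets the first term trivially, and
\begin{equation}\label{eq:split}
H_*Y_s=I\oplus\Sigma^{-s}Z^{s+1}M_k,\qquad I\cong M_k.
\end{equation}
Let $\gamma\colon H_*Y_s\to\Sigma^{-s}C^{s+1}M_k$ be the projection to the second summand followed by its inclusion. Then $g_*=\iota\gamma$.

It suffices to realize $\gamma$ by a map $c_s$ with $c_su_s=0$. For then (b) holds by \eqref{eq:split}, and $\iota c_s=g$ because maps to $\Sigma^{-s}K^{s+1}$ are determined by homology.

If $s\ge2$, then $L^{s+1}$ is a wedge of suspensions of $H$. So $\gamma$ is realized by a map $c_s$, and $c_su_s$ is null because it is zero in homology.

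If $s=1$, then $\gamma$ is given by classes in $H^{|w|-1}(Y_1)$ killed by $Sq^1$, one for each monomial $w$ of $V^2M_k$. By \eqref{eq:split} and Lemma \ref{lem:Q0}, the $Q_0$-homology of $Y_1$ vanishes in degree $|w|$. Lemma \ref{lem:bock} lifts these classes to integral cohomology, and the lifts define $c_1$. The components of $c_1u_1$ are integral cohomology classes of $U$ whose reductions mod $2$ vanish. Now the $Q_0$-homology of $P$ has basis $\{1,x_0\}$, so $P_{k+34}$ has none. Lemma \ref{lem:bock} then shows that $c_1u_1=0$. This completes the induction.
\end{proof}

We also need to lift other maps up this tower.

\begin{lemma}\label{lem:lift}
Let $F'\to F$ be a map of finite spectra which is surjective in homology, and suppose $F'$ is $(k+15)$-admissible. Then for every map $f\colon F\to Y_s$, the composite $c_sf$ is zero in homology.
\end{lemma}

\begin{proof}
By \eqref{eq:vanish}, the map $\iota c_sf=\kappa_sv_sf$ is null on $F'$. So it is zero on $H_*F$, and $\iota$ is injective in homology.
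\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tmf}]
Define $\tmf_j=\holim_sY_s$. Since $m\ge1$, every $b_i$ in Theorem \ref{thm:BG}(a) is at least $2$. So $H_*K^s$, and with it $H_*L^s$, lies in degrees $\ge2s$. Thus the connectivities of the fiber of $\tmf_j\to Y_s$ and of the first term of \eqref{eq:ses} tend to infinity with $s$. It follows that $H_*\tmf_j$ maps isomorphically onto $M_{16j}$. A bounded below $2$-complete spectrum with finite homology is finite, so (i) holds. The maps $u_s$ assemble to a map $U\to\tmf_j$ which is surjective in homology.

Next we lift $\tmf_j\to\tmf$ up the tower which defines $\tmf_{j+1}$. The first obstruction vanishes, because $\theta_b$ is null on $\tmf_j$ for all $b>j$. Each later obstruction is zero in homology, by Lemma \ref{lem:lift} applied to $U\to\tmf_j$. For $s\ge2$ it is therefore null. For $s=1$ it consists of integral cohomology classes of odd degree. These vanish by Lemma \ref{lem:bock}, since the $Q_0$-homology of $M_{16j}$ lies in even degrees. We obtain maps $\tmf_j\to\tmf_{j+1}$ over $\tmf$.

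For (ii), the map $\theta_j$ is null on $\tmf_{j-1}$, so its restriction to $\tmf_j$ extends over $\tmf_j/\tmf_{j-1}$. The comodule map $M_{16j}\to\Sigma^{8j}H_*bo$ induced by $\theta_j$ is determined by the functional ``coefficient of $x_1^{8j}$.'' So it is the substitution $x_0\mapsto0$, $x_{i+1}\mapsto\zeta_i$, which is a comodule map with the same functional. The kernel of this substitution is $y_0M_{16(j-1)}=H_*\tmf_{j-1}$, and its image is the span of the monomials of weight $\le8j$.

For (iii), an element of $\pi_n(\tmf\wedge X)$ is a map $F\to\tmf$, where $F=\Sigma^nDX$ is $n$-admissible. By Lemma \ref{lem:lift}, each obstruction to lifting it up the tower is zero in homology. Since $H^*F$ is free over $\cA(1)$, the Adams spectral sequences for maps from $F$ to $bo$, $H\mZ$ and $H$ are concentrated in filtration zero. So all the obstructions vanish.
\end{proof}

\section{Brown--Gitler spectra for $BP$}\label{sec:BP}

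In this section spectra are $p$-complete and homology has coefficients in $\mF_p$. We obtain the dual of $B_\infty(k)$ from a bar construction on part of the group ring of a torus. The grading we use is a spectrum-level form of the one which Campbell--Selick placed on the cohomology of an elementary abelian group \cite{CS}.

\subsection{A graded ring spectrum}

Choose $r$ prime to $p$, and put $q=p^r$. Let $W$ be the ring of Witt vectors of $\mF_q$, and let $\mS_W$ be the \'etale extension of the $p$-complete sphere $\mS$ with $\pi_0\mS_W=W$. The group
\[
\Gamma=\mF_q^\times\rtimes\mathrm{Gal}(\mF_q/\mF_p)
\]
has order prime to $p$. It acts on $\mS_W$ through the Galois group. It also acts on the topological abelian group $T=K(W,1)$, with $\mF_q^\times$ acting by Teichm\"uller multiplication. After $p$-completion, $T$ is a torus of rank $r$.

For $0\le i<r$, let $z_i$ be the class $\lambda\mapsto\lambda^{p^i}$ in
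\[
\mF_q\otimes H^2(BT)=\Hom(\mF_q,\mF_q).
\]
These classes are a basis. If $\beta_1,\dots,\beta_r$ is an $\mF_p$-basis of $\mF_q$, with dual basis $u_1,\dots,u_r$ of $H^2(BT)$, then $z_i=\sum_a\beta_a^{p^i}u_a$. So the total reduced power $\mathcal P$, or the total square if $p=2$, extended $\mF_q$-linearly, satisfies
\begin{equation}\label{eq:power}
\mathcal P(z_i)=z_i+z_{i-1}^p\qquad(i\in\mZ/r).
\end{equation}
Let $\epsilon_0,\dots,\epsilon_{r-1}$ be the basis of $\mF_q\otimes H_1T$ dual to the $z_i$. The Galois group, acting on both factors, fixes each $\epsilon_i$. An element $\lambda\in\mF_q^\times$ multiplies $\epsilon_i$ by $\lambda^{p^i}$.

Give the free $\mS_W$-module on one generator $t$ the semilinear $\Gamma$-action in which the Galois group fixes $t$, and $\lambda$ multiplies $t$ by the Teichm\"uller lift of $\lambda^{-1}$. This action on $\pi_0$ lifts coherently because $|\Gamma|$ is invertible. Its tensor algebra $\mS_W[t]$ is an $E_1$-ring with $\Gamma$-action, graded by giving $t$ weight $1$.

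Let $\bar T$ be the augmentation ideal of the group ring $\Sigma^\infty_+T$. We take homotopy fixed points in the positive weight part of the nonunital graded ring $\mS_W[t]\wedge\bar T$, and adjoin a unit:
\[
R=\mS\vee\bigvee_{n>0}(\mS_W\,t^n\wedge\bar T)^{h\Gamma}.
\]
This is an augmented graded $E_1$-ring, finite in each weight. Setting $t=1$ gives a ring map $R\to\mS_W\wedge T_+$ which is compatible with the augmentations.

\begin{lemma}\label{lem:ext}
In weights less than $q-1$, the algebra $H_*R$ is the exterior algebra over $\mF_p$ on the classes $\epsilon_it^{p^i}$.
\end{lemma}

\begin{proof}
The weight $n$ part of $H_*R$ is the space of $\Gamma$-invariants in $\mF_q\,t^n\otimes\tilde H_*T$. Let $J$ be a nonempty subset of $\{0,\dots,r-1\}$. The class $t^n\prod_{i\in J}\epsilon_i$ is fixed by $\mF_q^\times$ exactly when $\sum_{i\in J}p^i\equiv n\pmod{q-1}$. This sum lies between $1$ and $q-1$, so for $0<n<q-1$ the congruence is an equality. Taking Galois invariants leaves the $\mF_p$-span of these classes.
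\end{proof}

\subsection{The bar construction}

Let $Q(k)$ be the weight $k$ part of $\mS\wedge_R\mS$. It is a finite spectrum, and the ring map above induces
\begin{equation}\label{eq:toBT}
\mS_W\wedge Q(k)\to\mS_W\wedge BT_+.
\end{equation}

\begin{proposition}\label{prop:bar}
Let $k<q-1$. Then $H^*Q(k)$ is the weight $k$ part of $\mF_p[z_0,z_1,\dots]$, where $z_i$ has degree $2$ and weight $p^i$. The Steenrod action is determined by the Cartan formula and
\[
\mathcal P(z_0)=z_0,\qquad\mathcal P(z_i)=z_i+z_{i-1}^p\quad(i>0).
\]
\end{proposition}

\begin{proof}
Compare the bar spectral sequences for the two sides of \eqref{eq:toBT}. On the right, the $E^2$-term is the divided power algebra over $\mF_q$ on the suspensions $\sigma\epsilon_i$, which have bidegree $(1,1)$. By Lemma \ref{lem:ext}, the $E^2$-term for $Q(k)$ maps isomorphically onto the $\mF_p$-span of the divided power monomials of weight $k$. Both $E^2$-terms lie on the diagonal, so there are neither differentials nor extensions.

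Dually, $H^*Q(k)$ is the quotient of $\mF_p[z_0,\dots,z_{r-1}]\subset\mF_q\otimes H^*BT$ by the span of the monomials of weight different from $k$. Its Steenrod action is induced by \eqref{eq:power}. The term $z_{r-1}^p$ of $\mathcal P(z_0)$ has weight $q>k$, so all its multiples vanish in the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BP}]
For $k<q-1$ put $B_\infty(k)=\Sigma^{2k}DQ(k)$. Its homology is $H^*Q(k)$, regraded. Duality conjugates the Steenrod action, so by Proposition \ref{prop:bar} the coaction is the multiplicative one with
\[
\psi(z_n)=\sum_{i=0}^nt_i\otimes z_{n-i}^{p^i},\qquad t_0=1.
\]
The spectrum $B_\infty(k)$ has only even cells, so the class in $H^0$ dual to $z_0^k$ lifts to a map $B_\infty(k)\to BP$. The induced comodule map is determined by that class. It is therefore the substitution $z_n\mapsto t_n$, which proves (i).

The bar construction of an augmented ring has a natural coproduct, which for a group ring is the diagonal of the classifying space. So for $k+l<q-1$ we have maps $Q(k+l)\to Q(k)\wedge Q(l)$ which induce multiplication of polynomials in cohomology. Their duals are the pairings of (ii).

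It remains to remove the bound on the weights. The odd homotopy groups of a finite spectrum with even cells are finite. Hence, up to equivalence, there are only finitely many $p$-complete finite spectra equipped with an isomorphism from their homology to a given even comodule. For each $N$, consider the set of tuples $(B_\infty(0),\dots,B_\infty(N))$ of such equivalence classes which satisfy (i) and admit the pairings of (ii) for $k+l\le N$. These sets are finite, and they are nonempty because $q$ can be arbitrarily large. So their inverse limit is nonempty.
\end{proof}

\section{A Thom spectrum model for Real bordism}\label{sec:MU}

We first compute the underlying integral homology of $B_\mR(n)$. Write $H_*(MU;\mZ)=\mZ[b_1,b_2,\dots]$ with $b_0=1$. Let $\sum m_ix^{i+1}$ be the compositional inverse of $\sum b_ix^{i+1}$.

Let $\Pi_n\subset\cH_n$ be the punctual Hilbert scheme, consisting of the subschemes supported at the origin. It is an irreducible projective variety of dimension $n-1$ \cite{Bri}.

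\begin{lemma}\label{lem:punctual}
Under the Thom isomorphism and the map $B_\mR(n)\to MU_\mR$, the class $[\Pi_n]$ goes to $m_{n-1}\in H_{2n-2}(MU;\mZ)$.
\end{lemma}

\begin{proof}
The space $H^{2n-2}(\cH_n;\mQ)$ is spanned by Nakajima's class $\mathfrak q_n$ \cite{Nak}, and $\langle\mathfrak q_n,[\Pi_n]\rangle=(-1)^{n-1}n$ by Ellingsrud--Str{\o}mme \cite{ES}. Let $\phi$ be the multiplicative characteristic class associated to a power series $\phi(x)$ with constant term $1$. The degree $2n-2$ part of $\phi(\cV_n)$ is
\[
\frac{(-1)^{n-1}}{n^2}\,\big([x^{n-1}]\,\phi(x)^n\big)\,\mathfrak q_n,
\]
where $[x^{n-1}]$ extracts a coefficient. This is due to Lehn for the total Chern class \cite{Leh}. In general it is the formula of Boissi\`ere--Nieper-Wi{\ss}kirchen \cite[Theorem~4]{BNW}, rewritten by Lagrange inversion. Therefore
\[
\langle\phi(\cV_n),[\Pi_n]\rangle=\frac1n\,[x^{n-1}]\,\phi(x)^n.
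\]
The image of $[\Pi_n]$ in $H_*(MU;\mZ)$ is this number for $\phi(x)=(\sum b_ix^i)^{-1}$. By Lagrange inversion it equals $m_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MU}]
We begin with the pairings. For a subscheme $Z$, let $\|Z\|$ be the largest norm of a point in its support, and let $s(Z)$ be the dilate of $Z$ by $1/(1+\|Z\|)$. The formula
\[
(Z,Z')\longmapsto s(Z)\sqcup\big(s(Z')+(2,0)\big)
\]
defines a continuous equivariant map $\cH_m\times\cH_n\to\cH_{m+n}$. It pulls $\cV_{m+n}$ back to $\cV_m\oplus\cV_n$ as a Real bundle. Passing to Thom spectra proves (ii).

Next we give $B_\mR(n)$ a cell structure. The moment map of a generic one-parameter subgroup of the torus acting on $\cH_n$, with positive weights on $\mC^2$, is a proper Morse function which is bounded below \cite[Chapter~5]{Nak}. Its critical points are the monomial ideals, one for each partition of $n$. The negative space of its Hessian at such a point is a complex subspace of the tangent space. Conjugation preserves the function and fixes the critical points, so each negative space is isomorphic to $d\rho$ for some $d$. By equivariant Morse theory \cite{Was}, the spectrum $B_\mR(n)$ has a finite filtration with one quotient $S^{d\rho}$ for each partition of $n$.

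In particular $B_\mR(n)$ is finite, and its underlying integral homology is free, of rank the number of partitions of $n$. By Lemma \ref{lem:punctual} and the pairings, the image of this homology in $H_*(MU;\mZ)$ contains $m_{n_1-1}\cdots m_{n_l-1}$ for every partition $n=n_1+\dots+n_l$. Since $m_0=1$, these products are exactly the monomials of weight $\le n$. They span a direct summand of the same rank. So the underlying homology maps isomorphically onto their span.

Finally, $\pi^{C_2}_{d\rho-1}H\umZ=0$ for all integers $d$. Hence the filtration of $H\umZ\wedge B_\mR(n)$ splits, and this spectrum is a wedge of copies of $\Sigma^{d\rho}H\umZ$. The same is true of $H\umZ\wedge MU_\mR$. Moreover $\pi^{C_2}_{d\rho}H\umZ=0$ for $d\ne0$. So for both spectra, restriction identifies the homology in degrees $*\rho$ with the underlying homology, and the full $RO(C_2)$-graded homology is obtained from it by tensoring with $H\umZ_\star$. Statement (i) now follows from the underlying statement.
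\end{proof}

\begin{rmk}\label{rmk:open}
The weight filtrations of $H_*BP$ and $H_*BP\langle n\rangle$ agree below weight $p^{n+1}$. So Theorem \ref{thm:BP} gives $BP\langle n\rangle$-Brown--Gitler spectra in that range, at every height and prime. For $3\le n<\infty$ we do not know whether they exist in all weights. In the analogue of the tower of Section \ref{sec:main}, the second $k$-invariant would take values in copies of $BP\langle n-2\rangle$ rather than $H\mZ$, and the degree count of Lemma \ref{lem:Q0} no longer suffices. We also make no claim that the spectra $\tmf_j$ are unique or that they admit pairings.
\end{rmk}

\end{document}
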